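# Frame Estimates for Affine Iterations From One Operator Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen and Pedersen showed how frame estimates for exponentials propagate under a pair of dual affine systems in $\mathbb R^d$, and deduced renormalized estimates for the limiting fractal measure. We give a short proof of their theorem, with the same hypotheses and constants. The initial estimate is read as a comparison between a frame operator and a projection, and one order-preserving map is applied to that comparison. Non-overlap of the iterated regions comes out as a consequence. The same setting gives their classification of spectral pairs built from unit intervals, without a density theorem.

## 1. Introduction

Fix $d\ge1$, write $e_s(x):=e^{i2\pi s\cdot x}$, and let $\nu$ be a finite Borel measure on $\mathbb R^d$. Inner products are conjugate linear in the first variable. A set $\Lambda\subset\mathbb R^d$ has *frame constants* $(k,K)$ for $\nu$, where $0\le k\le K<\infty$, if
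$$
k\|f\|_\nu^2\le\sum_{\lambda\in\Lambda}|\langle e_\lambda,f\rangle_\nu|^2\le K\|f\|_\nu^2\qquad\text{for all }f\in\mathcal L^2(\nu).\tag{1.1}
$$
Suppose $\nu$ is Lebesgue measure $m$ restricted to a set $\Omega$ with $0<m(\Omega)<\infty$. Then $(\Omega,\Lambda)$ is called a *generalized spectral pair* (g.s.p.) if (1.1) holds with $k>0$, and a *spectral pair* if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis.

Now take an invertible real $d\times d$ matrix $R$, with transpose $R^*$, and finite nonempty sets $B,L\subset\mathbb R^d$. Put $N:=|B|$ and $\sigma_b(x):=R^{-1}(x+b)$. Starting from any Borel probability measure $\mu_0$ and from $\Lambda_0:=\Lambda$, define
$$
\mu_{n+1}:=\frac1N\sum_{b\in B}\mu_n\circ\sigma_b^{-1},\qquad \Lambda_{n+1}:=R^*(\Lambda_n+L).\tag{1.2}
$$
The two systems are coupled through the matrices
$$
\mathcal M:=\big(e_\ell(b)\big)_{\ell\in L,\,b\in B},\qquad A:=\Big(\sum_{\ell\in L}e_\ell(b-b')\Big)_{b,b'\in B}.
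$$
Fix $0\le p\le P$ with $pI\le\mathcal M^*\mathcal M\le PI$. Since $A$ is the transpose of $\mathcal M^*\mathcal M$, we also have $pI\le A\le PI$.

For $Y\subset\mathbb R^d$ let $Y^\circ:=\{t: t\cdot y\in\mathbb Z\text{ for all }y\in Y\}$, and put $G:=\Lambda^\circ$. The standing conditions of [JoPe] are:

- (i) $\mathcal M$ has rank $N$, so that one may take $p>0$;
- (ii) $RG\subset G$;
- (iii) $B\subset G$;
- (iv) $R^*L\subset G^\circ$;
- (v) the points of $L$ are distinct modulo $G^\circ$.

The main theorem of that paper [JoPe, Theorem 3.1.5] says that frame constants $(k,K)$ for $(\mu_0,\Lambda_0)$ give frame constants
$$
\big(k(p/N)^n,\ K(P/N)^n\big)
$$
for $(\mu_n,\Lambda_n)$. It is reproved here as Theorem 3.1.1. The proof uses only Theorem 2.1.1 below, and no result from the literature.

The original proof introduces an auxiliary function for each $\ell\in L$ and derives a transformation rule for Fourier coefficients. It then applies (1.1) to each auxiliary function and estimates the sum of their squared norms. The shortest later treatment we know is that of Frederick and Mayeli [FrMa, Theorem 1], which follows the same plan for one step, for Lebesgue measure, and with non-overlap assumed. Versions for atomic measures appear in [LaiWa, Proposition 3.1] and [DEL, Section 2.2]. See also [HLL, Section 5] for Riesz bases and [HoWe] for the associated fast Fourier transform.

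All these arguments, and ours, rest on the observation of [JoPe] that frequencies in $\Lambda$ do not detect translations from $B$. Our simplification is to express it as an operator inequality, (2.2) below. Expanding the resulting quadratic forms would lead back to the earlier computation, but there is no need to expand them. The auxiliary functions, their transformation rule and the estimate of their norms are replaced by the identity $e_\ell(x+b)\overline{e_\ell(x+b')}=e_\ell(b-b')$.

The tools themselves are standard. Maps $X\mapsto\sum V_\ell XV_\ell^*$ occur in the usual proof of the Schur product theorem. Together with passage to a larger Hilbert space, they are also familiar from Cuntz algebra constructions of Parseval frames [PiWe], [CDPW].

Section 2 treats a single step, and then the classification of spectral pairs, which is independent of the rest. Section 3 treats the iteration and its limit.

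## 2. One Step of the Construction

### 2.1 The operator inequality

Let $\beta$ be the uniform probability measure on $B$, and set
$$
\mathcal H:=\mathcal L^2(\nu\times\beta),\qquad u_s(x,b):=e_s(x+b).
$$
Matrices indexed by $B$ act on $\mathcal H$ in the variable $b$. For a set $Y$ of frequencies, $S_Y$ denotes the positive operator on $\mathcal H$ with
$$
\langle F,S_YF\rangle=\sum_{s\in Y}|\langle u_s,F\rangle|^2,
$$
provided this form is bounded.

**Theorem 2.1.1.** *Let $\Lambda$ have frame constants $(k,K)$ for $\nu$. Assume that $B\subset\Lambda^\circ$ and that the translates $\Lambda+\ell$, $\ell\in L$, are disjoint. Then*
$$
\frac kN\,A\ \le\ S_{\Lambda+L}\ \le\ \frac KN\,A\qquad\text{on }\mathcal H.\tag{2.1}
$$

*Proof.* Let $E$ be the matrix with all entries $1/N$. It averages over $b$, so it is the orthogonal projection of $\mathcal H$ onto $\mathcal L^2(\nu)$. For $\lambda\in\Lambda$ the function $u_\lambda(x,b)=e_\lambda(x)$ lies in that subspace. Hence (1.1), applied to $EF$, says that
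$$
kE\le S_\Lambda\le KE.\tag{2.2}
$$
Apply to (2.2) the order-preserving linear map
$$
\Phi(X):=\sum_{\ell\in L}u_\ell\,X\,\overline{u_\ell},
$$
in which functions act by multiplication. Since $u_\ell u_\lambda=u_{\lambda+\ell}$, we have $\Phi(S_\Lambda)=S_{\Lambda+L}$. Since $u_\ell(x,b)\overline{u_\ell(x,b')}=e_\ell(b-b')$, we have $\Phi(E)=A/N$. ∎

Inequality (2.1) holds for all functions of $(x,b)$, and not only for functions of $x+b$. This yields [JoPe, Theorem 2.2.1], with non-overlap of the regions as a conclusion. The principle that totality excludes overlap is also used in [JoPe, Lemma 3.1.1(b)].

**Corollary 2.1.2.** *In Theorem 2.1.1 let $\nu=m|_\Omega$, and suppose $k,p>0$. Then the sets $\Omega+b$ meet only in null sets, and $(\Omega+B,\Lambda+L)$ is a g.s.p. with constants $(kp,KP)$.*

*Proof.* Given $b\ne b'$, put $W:=(\Omega+b)\cap(\Omega+b')$. Define $F(x,b):=\chi_W(x+b)$ and $F(x,b'):=-\chi_W(x+b')$, and let $F$ vanish at the other points of $B$. The two contributions to $\langle u_s,F\rangle$ cancel for every $s$. So $F=0$ by (2.1), that is, $m(W)=0$.

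For $f\in\mathcal L^2(\Omega+B)$, now apply (2.1) to $F(x,b):=f(x+b)$. This function satisfies $\|F\|^2=\|f\|^2/N$ and $\langle u_s,F\rangle=\langle e_s,f\rangle/N$, which gives the stated constants. ∎

### 2.2 A converse for spectral pairs

The classification in [JoPe, Sections 2.3–2.4] goes through a reverse frame theorem and Landau's density theorem. In $\mathcal H$, orthogonality is enough.

Let $\Gamma$ be a lattice and $(\mathcal D,\Gamma)$ a spectral pair. For example, $\mathcal D$ may be any fundamental domain for $\Gamma^\circ$.

**Theorem 2.2.1.** *Suppose the sets $\mathcal D+b$ meet only in null sets, $(\mathcal D+B,\Lambda)$ is a spectral pair, and*
$$
\hat\chi_{\mathcal D}(\lambda-\lambda')\neq0\qquad\text{whenever }\lambda,\lambda'\in\Lambda\text{ and }\lambda-\lambda'\notin\Gamma.\tag{2.3}
$$
*Then $B-B\subset\Gamma^\circ$, and $\Lambda=L+\Gamma$ for a set $L$ of $N$ points, distinct modulo $\Gamma$, such that $N^{-1/2}\mathcal M$ is unitary.*

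*Proof.* Take $\nu=m|_{\mathcal D}$. Then $\mathcal H=\mathcal L^2(\mathcal D)\otimes\mathbb C^B$ and $u_s=e_s\otimes v_s$, where $v_s:=(e_s(b))_{b\in B}$. By hypothesis $\{u_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $\mathcal H$. For each coset $C$ of $\Gamma$ that meets $\Lambda$, put
$$
V_C:=\operatorname{span}\{v_\lambda:\lambda\in\Lambda\cap C\}.
$$
These spaces are mutually orthogonal by (2.3), and they span $\mathbb C^B$ by totality.

Let $s\in C$ and $0\ne v\in V_C$. Then $e_s\otimes v$ is orthogonal to every $u_\lambda$ with $\lambda\in\Lambda\setminus\{s\}$: in the first factor if $\lambda\in C$, and in the second otherwise. Therefore $s\in\Lambda$, and $v$ is a multiple of $v_s$.

Thus $C\subset\Lambda$, and $V_C=\mathbb Cv_s$ for every $s\in C$. So there are exactly $N$ cosets, and any set $L$ of representatives gives an orthogonal basis $\{v_\ell\}$ of $\mathbb C^B$. Finally, for $\gamma\in\Gamma$ the vectors $v_{\ell+\gamma}$ and $v_\ell$ are proportional. Hence $e_\gamma$ is constant on $B$, which means $B-B\subset\Gamma^\circ$. ∎

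For $\mathcal D=(0,1)$ and $\Gamma=\mathbb Z$, condition (2.3) is automatic, and we obtain all of [JoPe, Corollary 2.4.1].

*Remark 2.2.2.* In [JoPe, Theorem 2.3.2], condition (2.3) is imposed only for $\lambda'=0\in\Lambda$, although the proof uses it for translates of $\Lambda$ as well. The weaker condition does not suffice. Take $\mathcal D=(0,1)^2$, $\Gamma=\mathbb Z^2$, $B=\{(0,0),(1,0)\}$, and
$$
\Lambda=\{(j/2,\,n+\alpha_j):j,n\in\mathbb Z\},
$$
where $\alpha_j=0$ for even $j$, $\alpha_1=1/3$, and $\alpha_j=1/2$ for the other odd $j$. This is a spectrum for $(0,2)\times(0,1)$, and every zero of $\hat\chi_{\mathcal D}$ in $\Lambda$ lies in $\mathbb Z^2$. But $\Lambda$ contains $(1/2,1/3)$ and not $(3/2,1/3)$, so it is not a union of cosets of $\Gamma$.

## 3. Estimates for the Fractal Limit

### 3.1 Repeating the step

We return to the sequences (1.2), and write $\mathcal F_nf(\lambda):=\int\overline{e_\lambda}\,f\,d\mu_n$.

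**Theorem 3.1.1** (Jorgensen and Pedersen). *Assume (ii)–(v), and let $\Lambda$ have frame constants $(k,K)$ for $\mu_0$. Then for all $n\ge0$ and $f\in\mathcal L^2(\mu_n)$,*
$$
k\Big(\frac pN\Big)^n\|f\|_{\mu_n}^2\le\sum_{\lambda\in\Lambda_n}|\mathcal F_nf(\lambda)|^2\le K\Big(\frac PN\Big)^n\|f\|_{\mu_n}^2.\tag{3.1}
$$

*Proof.* The group $G^\circ$ contains $\Lambda$, and by (ii) and (iv) it is stable under each map $s\mapsto R^*(s+\ell)$. So it contains every $\Lambda_n$. By (iii) and (v), it follows that $B\subset\Lambda_n^\circ$ and that the sets $\Lambda_n+\ell$ are disjoint. Thus, once (3.1) is known for $n$, Theorem 2.1.1 applies to $(\mu_n,\Lambda_n)$.

By definition, $\mu_{n+1}$ is the image of $\mu_n\times\beta$ under $(x,b)\mapsto R^{-1}(x+b)$. Composition with this map is an isometry of $\mathcal L^2(\mu_{n+1})$ into $\mathcal H$ which sends $e_{R^*s}$ to $u_s$. Restrict (2.1) to its range and use $pI\le A\le PI$. The frame constants are multiplied by $p/N$ and $P/N$, which is (3.1) for $n+1$. ∎

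This completes the proof of the main theorem. To interpret it in terms of regions, put $\Omega_0:=\Omega$ and $\Omega_{n+1}:=R^{-1}(\Omega_n+B)$.

**Corollary 3.1.2.** *Let $(\Omega,\Lambda)$ be a g.s.p. with constants $(a,a')$, and let $\mu_0$ be normalized Lebesgue measure on $\Omega$. Assume (i)–(v), and take $p>0$. Then, for every $n$, the sets $\sigma_b(\Omega_n)$ meet only in null sets, $\mu_n$ is normalized Lebesgue measure on $\Omega_n$, and $(\Omega_n,\Lambda_n)$ is a g.s.p. Estimate (3.1) holds with $k=a/m(\Omega)$ and $K=a'/m(\Omega)$.*

*Proof.* Multiplying a measure by a positive number multiplies its frame constants by that number. This gives the last assertion.

Suppose $\mu_n$ is normalized Lebesgue measure on $\Omega_n$. Then $(\Omega_n,\Lambda_n)$ is a g.s.p. by (3.1), so the sets $\sigma_b(\Omega_n)$ meet only in null sets by Corollary 2.1.2. They have equal volume, and hence $\mu_{n+1}$ is normalized Lebesgue measure on their union. ∎

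### 3.2 Passing to the limit

Suppose now that every eigenvalue of $R$ has modulus greater than $1$, so that $\|R^{-n}\|$ decays geometrically. Let $x,b_1,b_2,\dots$ be independent, where $x$ has law $\mu_0$ and each $b_j$ has law $\beta$. Then $\mu_n$ is the law of
$$
R^{-1}b_1+\dots+R^{-n}b_n+R^{-n}x.
$$
These variables converge pointwise to $\sum_{j\ge1}R^{-j}b_j$. The law $\mu$ of this sum satisfies $\mu=N^{-1}\sum_b\mu\circ\sigma_b^{-1}$; it is the invariant measure of [Hut]. Dominated convergence gives
$$
\|f\|_{\mu_n}\to\|f\|_\mu\tag{3.2}
$$
for every bounded continuous $f$, and for every continuous $f$ if $\mu_0$ has bounded support. When the support is unbounded, some restriction on $f$ is needed even to define $\mathcal F_nf$.

**Proposition 3.2.1.** *In the setting of Theorem 3.1.1, suppose that $\sum_{\ell\in L}e_\ell(b-b')=0$ for all $b\ne b'$ in $B$. For $f$ as in (3.2), put*
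$$
Q_n(f):=\Big(\frac{|B|}{|L|}\Big)^n\sum_{\lambda\in\Lambda_n}|\mathcal F_nf(\lambda)|^2.
$$
*Then*
$$
k\|f\|_\mu^2\le\liminf_{n\to\infty}Q_n(f)\le\limsup_{n\to\infty}Q_n(f)\le K\|f\|_\mu^2.\tag{3.3}
$$
*In particular, $Q_n(f)\to K\|f\|_\mu^2$ when $k=K$.*

*Proof.* Here $A=|L|I$. Take $p=P=|L|$ in (3.1) and use (3.2). ∎

With Corollary 3.1.2, this gives [JoPe, Proposition 3.2.1 and Corollary 3.2.2]. It covers the middle-third Cantor measure, for which $(\Omega,\Lambda)=((0,1),\mathbb Z)$, $R=3$, $B=\{0,2\}$ and $L=\{0,\frac13,\frac23\}$. That measure has recently been shown to admit no Fourier frame [DLT], so (3.3) cannot be replaced there by a frame estimate for $\mu$ itself.

The introduction of [JoPe] presents a positive lower bound as in (3.3) as a consequence of the invertibility of $A$, subject to technical conditions. The following example shows that (i)–(v) alone are not enough, so the orthogonality hypothesis of Proposition 3.2.1 cannot simply be dropped.

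**Example 3.2.2.** Take $(\Omega,\Lambda)=((0,1),\mathbb Z)$, $R=6$, $B=\{0,1\}$ and $L=\{0,\frac13,\frac12\}$. Conditions (i)–(v) hold, and $A$ has eigenvalues $2$ and $4$. Put
$$
q_n(t):=\sum_{\lambda\in\Lambda_n}|\hat\mu_n(\lambda+t)|^2.
$$
Parseval's identity gives $q_0=1$. Since $\Lambda_n\subset\mathbb Z$ and $|\hat\mu_{n+1}(6s)|^2=\cos^2(\pi s)\,|\hat\mu_n(s)|^2$, we have
$$
q_{n+1}(t)=\sum_{\ell\in L}\cos^2\!\big(\pi(\ell+t/6)\big)\,q_n(\ell+t/6).
$$
For $t\in[0,1]$ the three points $\ell+t/6$ lie in $[0,1]$. The weights for $\ell=0$ and $\ell=\frac12$ add up to $1$, and the weight for $\ell=\frac13$ is at most $\frac14$. Hence $q_n\le(5/4)^n$ on $[0,1]$, and
$$
Q_n(1)=(2/3)^nq_n(0)\le(5/6)^n\to0,\qquad\text{while }\|1\|_\mu=1.
$$
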